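\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\codim}{\mathrm{codim}\,}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Tensor products for groups of Lie type]{Irreducible tensor products for groups of Lie type in non-defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the groups $F_4(q)$ and ${}^2F_4(q)$, with $q\geq 4$ even, have no non-trivial irreducible tensor products in any characteristic different from 2. These were the last infinite families of exceptional groups for which the question was open. For every quasisimple group of Lie type over $\Fq$ we further show that the endomorphism ring of a tensor product has dimension at least linear in $q$, uniformly in the rank and in the non-defining characteristic.
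\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $F$ an algebraically closed field of characteristic $\ell\geq 0$. An irreducible $FG$-module of the form $V\otimes W$, with $V$ and $W$ both of dimension at least 2, is called a non-trivial irreducible tensor product. For quasisimple $G$ such a product embeds the image of $G$ in a subgroup of Aschbacher's class $\mathcal{C}_4$. These products therefore have to be known in order to determine the maximal subgroups of the finite classical groups, see \cite{a}, \cite{as} and \cite{Ma}.

Assume that $G$ is a quasisimple group of Lie type, of simply connected type, over a field with $q=p^f$ elements and that $\ell\not=p$. The problem for these groups was first studied by Magaard and Tiep \cite{mt}, and more cases were decided in \cite{kt} and \cite{nt}. By these papers (see also the survey \cite{t}) a non-trivial irreducible tensor product can exist only if
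\begin{enumerate}
\item $q\leq 3$ and $G$ is not a special linear group,
\item $G=\Sp_{2n}(5)$, or
\item $q$ is even, $G=F_4(q)$ or ${}^2F_4(q)$ and $\ell$ divides $|G|$.
\end{enumerate}
Examples are known in the first two cases. To the best of our knowledge the third case has been open since \cite{mt}.

Our main result shows that case (iii) does not occur for any $q\geq 4$. The conventions on $q$ are given in \S\ref{sgr}.

\begin{theor}\label{mt}
Let $\ell\not=2$, let $q\geq 4$ be a power of 2 and let $V$ and $W$ be irreducible $FG$-modules of dimension at least 2.
\begin{enumerate}
\item If $G=F_4(q)$ then $\dim\End_G(V\otimes W)\geq q/2$.
\item If $G={}^2F_4(q)$, so that $q\geq 8$, then $\dim\End_G(V\otimes W)\geq q/2-2$.
\end{enumerate}
In both cases $V\otimes W$ is reducible.
\end{theor}

Together with the results quoted above, it follows that for $q\geq 4$ only the groups $\Sp_{2n}(5)$ have non-trivial irreducible tensor products. The same method gives a quantitative statement for all types.

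\begin{theor}\label{gt}
Let $G$ be a quasisimple group of Lie type, of simply connected type, over $\Fq$ and let $\ell\not=p$. If $G$ acts non-trivially on the $FG$-modules $V$ and $W$ then
\[\dim\End_G(V\otimes W)\geq (q-13)/10.\]
\end{theor}

In particular the number of composition factors of $V\otimes W$ tends to infinity with $q$, whatever the rank and $\ell$ are. The order of growth in Theorem \ref{gt} is best possible. Indeed, if $q$ is odd, $n\geq 2$ and $V$ is the complex Weil module of $\Sp_{2n}(q)$ of dimension $q^n$, then $V\otimes V^*$ is the permutation module on $\Fq^{2n}$. So $\dim\End_G(V\otimes V)$ is the number of orbits on pairs of vectors, which is $2q+2$.

Our method needs a non-trivial split torus and gives nothing for $q\leq 3$. The finitely many exceptional groups with $q\leq 3$ are not decided here.

The approach is that of Morotti \cite{m} for alternating groups, which builds on work of Bessenrodt and Kleshchev \cite{bk}. There one maps a small permutation module to both $\End_F(V)$ and $\End_F(W)$ and combines the two maps into an endomorphism of $V\otimes W$. The required non-vanishing is then checked on a small subgroup. We replace the Young permutation modules by the permutation module on long root elements. Modules induced from the normalizer of a long root subgroup were already used for related purposes in \cite{mmt} and \cite{mt}. The new step is to separate the contributions of the double cosets with elements of a torus. No information on composition factors of the permutation module is then needed, so all $\ell\not=p$ can be treated at once.

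Section \ref{snot} fixes the notation. In Section \ref{sph} we construct endomorphisms of $V\otimes W$, and in Section \ref{shr} we reduce their linear independence to a question on abelian $p$-subgroups, which is answered in Section \ref{sres}. Groups of type $F_4$ are considered in Section \ref{sF4} and the Suzuki and Ree groups in Section \ref{sSR}. Theorems \ref{mt} and \ref{gt} are proved in Section \ref{spf}. In Section \ref{snorm} we apply the bound to groups with a normal subgroup of Lie type.

\section{Notations and basic results}\label{snot}

From now on $\ell\not=p$ and all modules are finite dimensional. We fix a non-trivial homomorphism $\psi:(\Fq,+)\to F^\times$.

\subsection{Groups of Lie type}\label{sgr}

For the standard facts in this subsection and the next one see \cite{c} and \cite[Chapters 2 and 3]{gls}. Let $\mathbf{G}$ be a simply connected simple algebraic group in characteristic $p$, let $\sigma$ be a Steinberg endomorphism and assume that $G:=\mathbf{G}^\sigma$ is quasisimple. If $G$ is a Suzuki or Ree group we write it as ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)$, with $q$ an odd power of $p$. In all other cases $q$ is defined by requiring that $\sigma$ acts on characters of a $\sigma$-stable maximal torus as $q$ times an automorphism of finite order.

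Let $\mathbf{B}=\mathbf{T}\mathbf{U}$ be a $\sigma$-stable Borel subgroup, with $\mathbf{T}$ a $\sigma$-stable maximal torus and $\mathbf{U}$ the unipotent radical. Put $T:=\mathbf{T}^\sigma$ and $U:=\mathbf{U}^\sigma$, and let $\cW$ be the Weyl group of the $BN$-pair of $G$.

Throughout, $V$ and $W$ are $FG$-modules on which $G$ acts non-trivially. Since $G$ is quasisimple, every non-identity $p$-element of $G$ acts non-trivially on both of them.

\subsection{Root subgroups}

Let $\theta$ be the highest root. If $G$ is a Suzuki or Ree group let $\mathbf{X}:=\mathbf{U}_\theta\mathbf{U}_{\theta'}$, where $\theta'$ is the highest short root. Otherwise let $\mathbf{X}:=\mathbf{U}_\theta$. Then $\mathbf{X}$ is $\sigma$-stable and central in $\mathbf{U}$, and its normalizer $\mathbf{P}$ is a parabolic subgroup. Put $X:=\mathbf{X}^\sigma$ and $P:=\mathbf{P}^\sigma$. We have the following facts.

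\begin{lemma}\label{lroot}
There are an isomorphism $x:(\Fq,+)\to X$ and a homomorphism $\theta:P\to\Fq^\times$, extending the root $\theta$ on $T$, such that
\[gx(u)g^{-1}=x(\theta(g)u)\qquad\mbox{for }g\in P,\ u\in\Fq.\]
The group $\theta(T)$ contains all squares of $\Fq^\times$. If $G$ is a Suzuki or Ree group then $\theta(T)=\Fq^\times$.
\end{lemma}

Let $\cW_P\leq\cW$ be the parabolic subgroup corresponding to $P$. Choose elements $n_i\in G$, for $i\in I$, which normalize $\mathbf{T}$ and represent the cosets in $\cW/\cW_P$. We assume that $0\in I$ and $n_0=1$. By the Bruhat decomposition $G$ is the disjoint union of the double cosets $Un_iP$. The number $q_i$ of cosets $gP$ in $Un_iP$ is a power of $p$, so it is invertible in $F$. Define
\[\theta_i(t):=\theta(n_i^{-1}tn_i)\qquad\mbox{for }t\in T.\]
If $G$ is not a Suzuki or Ree group then $\cW_P$ is the stabilizer of the root $\theta$. In this case the $\theta_i$ are the restrictions to $T$ of the pairwise distinct long roots $n_i\theta$.

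\subsection{The algebra $R$}

Let $R$ be the group algebra of $\Fq^\times$ over $F$. We write its elements as $c=\sum_s c_s[s]$, with $s\in\Fq^\times$ and $c_s\in F$. Fix a generator $h$ of $\Fq^\times$ and put $y:=[h]$. As $R\cong F[z]/(z^{q-1}-1)$, the following is clear.

\begin{lemma}\label{lann}
For a polynomial $g\in F[z]$, the annihilator $\Ann(g(y))$ of $g(y)$ in $R$ has dimension $\deg\gcd(g,z^{q-1}-1)$.
\end{lemma}

\section{Special homomorphisms}\label{sph}

Let $\mathcal{E}:=\End_F(V)\otimes\End_F(W)=\End_F(V\otimes W)$, on which $G\times G$ acts by conjugation. We use the same symbol for an element of $G$ and for its action on $V$ or $W$. For $g\in G$ and $c\in R$ define
\[\omega_g(c):=\sum_{s\in\Fq^\times}c_s\sum_{u\in\Fq^\times}gx(u)g^{-1}\otimes gx(su)g^{-1}\in\mathcal{E}.\]
By Lemma \ref{lroot}, replacing $g$ by another element of $gP$ only permutes the terms of the inner sum. So we may define
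\[\Omega(c):=\sum_{gP\in G/P}\omega_g(c).\]

\begin{lemma}\label{lomega}
The map $c\mapsto\Omega(c)$ is a linear map from $R$ to $\End_G(V\otimes W)$.
\end{lemma}

\begin{proof}
Conjugation by $(k,k)$, for $k\in G$, sends $\omega_g(c)$ to $\omega_{kg}(c)$.
\end{proof}

These are the analogues of the homomorphisms used in \cite{m}. Let $M:=FG\otimes_{FP}R$, where $P$ acts on $R$ through $\theta$. This is a permutation module, and $R$ acts on it by $G$-endomorphisms. There is a homomorphism $\varphi_V:M\to\End_F(V)$ which sends $g\otimes[u]$ to $gx(u)g^{-1}$, and similarly for $W$. Under the identification
\[\End_G(V\otimes W)\cong\Hom_G(\End_F(V),\End_F(W))\]
the element $\Omega(c)$ is the composition $\varphi_W\circ c\circ\varphi_V^*$.

Define
\[d(V,W):=\dim\big(F\cdot\mathrm{id}+\Omega(R)\big).\]
By Lemma \ref{lomega} this is a lower bound for $\dim\End_G(V\otimes W)$.

Let $e:\mathcal{E}\to\mathcal{E}$ be the average over the action of $U\times U$, which is defined since $\ell\not=p$. For $i\in I$ put
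\[\tau_i(c):=q_i\,e\big(\omega_{n_i}(c)\big).\]

\begin{lemma}\label{ltau}
Let $c\in R$, $t\in T$ and $i\in I$. Then
\begin{enumerate}
\item $e(\Omega(c))=\sum_{j\in I}\tau_j(c)$,
\item $(1,t)\cdot\tau_i(c)=\tau_i([\theta_i(t)]c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in U$ we have $\omega_{vn_j}(c)=(v,v)\cdot\omega_{n_j}(c)$. So each of the $q_j$ cosets in $Un_jP$ contributes $e(\omega_{n_j}(c))$ to $e(\Omega(c))$, which gives (i). Since $T$ normalizes $U$, the action of $(1,t)$ commutes with $e$. Further
\[tn_ix(su)n_i^{-1}t^{-1}=n_ix(\theta_i(t)su)n_i^{-1},\]
so (ii) holds.
\end{proof}

\section{Homomorphism rings}\label{shr}

By Lemma \ref{ltau}(ii) the torus acts on the different terms $\tau_i$ through different characters. We now use this to remove unwanted terms. For $J\subseteq I$ define the subspace
\[D_J:=\Big\{c\in R\ \Big|\ \sum_{i\in J}\tau_i(c)\mbox{ is a scalar}\Big\}.\]

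\begin{lemma}\label{lsep}
Let $t_1,\ldots,t_m\in T$, $s_1,\ldots,s_m\in\Fq^\times$, $J\subseteq I$ and $\pi\in R$. Assume that
\[\prod_{k=1}^m\big([\theta_i(t_k)]-[s_k]\big)=\left\{\begin{array}{ll}\pi,&i\in J,\\ 0,&i\in I\setminus J.\end{array}\right.\]
Let $n$ be the number of distinct elements of the form $\prod_{k\in K}s_k$, where $K$ runs over all subsets of $\{1,\ldots,m\}$. Then
\[d(V,W)\geq 1+\frac{\codim D_J-\dim\Ann(\pi)}{n}.\]
\end{lemma}

\begin{proof}
For $K\subseteq\{1,\ldots,m\}$ put $s_K:=\prod_{k\in K}s_k$ and $t^K:=\prod_{k\notin K}t_k$. Expanding the product in the assumption and using Lemma \ref{ltau}, we get for any $c\in R$ that
\begin{align*}
\sum_K(-1)^{|K|}(1,t^K)\cdot e\big(\Omega([s_K]c)\big)
&=\sum_{i\in I}\tau_i\Big(\sum_K(-1)^{|K|}[\theta_i(t^K)][s_K]c\Big)\\
&=\sum_{i\in J}\tau_i(\pi c).
\end{align*}
Let
\[C:=\{c\in R\mid\Omega(c)\mbox{ is a scalar}\},\qquad C':=\bigcap_K[s_K]^{-1}C.\]
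Then $\codim C=d(V,W)-1$ and $\codim C'\leq n\,\codim C$. Scalars are fixed by $G\times G$, so for $c\in C'$ the left-hand side of the above identity is a scalar. Hence $\pi C'\subseteq D_J$, and $\dim C'\leq\dim D_J+\dim\Ann(\pi)$. It follows that
\[n\,(d(V,W)-1)\geq\codim C'\geq\codim D_J-\dim\Ann(\pi).\qedhere\]
\end{proof}

\section{Restrictions to abelian subgroups}\label{sres}

In order to apply Lemma \ref{lsep} we need $D_J$ to be small. For the two sets $J$ that we will use, this only depends on the restrictions of $V$ and $W$ to an abelian $p$-subgroup.

\begin{lemma}\label{lX}
We have $\codim D_{\{0\}}\geq(q-3)/2$. If $\theta(T)=\Fq^\times$ then $\codim D_{\{0\}}\geq q-2$.
\end{lemma}

\begin{proof}
Since $X\leq Z(U)$ and $q_0=1$, we have $\tau_0(c)=\omega_1(c)$. For $a\in\Fq$ let $V_a$ be the subspace of $V$ on which each $x(u)$ acts as $\psi(au)$, and define $W_a$ similarly. The set of $a\not=0$ with $V_a\not=0$ is non-empty, since $X$ acts non-trivially, and it is stable under multiplication by $\theta(T)$. The same holds for $W$.

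If $a,b\not=0$ then $\tau_0(c)$ acts on $V_a\otimes W_b$ as
\[\sum_sc_s\sum_{u\not=0}\psi((a+sb)u)=q\,c_{-a/b}-\sum_sc_s.\]
So if $c\in D_{\{0\}}$ then the function $s\mapsto c_s$ is constant on a certain coset of $\theta(T)$, which does not depend on $c$. Thus $\codim D_{\{0\}}\geq|\theta(T)|-1$, and the lemma follows from Lemma \ref{lroot}.
\end{proof}

For the rest of this section let $G=F_4(q)$ with $q$ even. The long roots are $\pm\eps_j\pm\eps_k$ and the short roots are $\pm\eps_j$ and $(\pm\eps_1\pm\eps_2\pm\eps_3\pm\eps_4)/2$. We take as simple roots
\[\eps_2-\eps_3,\quad\eps_3-\eps_4,\quad\eps_4,\quad(\eps_1-\eps_2-\eps_3-\eps_4)/2.\]
Then $\theta=\eps_1+\eps_2$, the highest short root is $\eps_1$, and we may identify $I$ with the set of long roots. Write $U_\beta$ for the root subgroups of $G$ and define
\[J_1:=\{\eps_1\pm\eps_k\mid 2\leq k\leq 4\},\qquad Y:=U_{\eps_1},\qquad Z:=Y\prod_{\beta\in J_1}U_\beta.\]

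Let $P'$ be the standard parabolic subgroup of type $B_3$. The group $Z$ is abelian and normal in $P'$, and it affords the 7-dimensional orthogonal module of $B_3(q)$. Since $q$ is even, $Y$ is the radical of this module and is also normal in $P'$. The group $P'$ acts $\Fq$-linearly on $\overline{Z}:=Z/Y\cong\Fq^6$ and the action contains $\Sp_6(q)$. In particular $P'$ is transitive on the non-zero vectors of $\overline{Z}$ and of its dual $\overline{Z}^*$. The image of $X$ in $\overline{Z}$ is a line, with stabilizer $P'\cap P$.

For $\nu\in\overline{Z}^*$ let $V_\nu$ be the subspace of $V$ on which each $z\in Z$ acts as $\psi(\nu(zY))$, and define $W_\nu$ similarly.

\begin{lemma}\label{lweights}
If $0\not=\nu\in\overline{Z}^*$ then $V_\nu\not=0$ and $W_\nu\not=0$.
\end{lemma}

\begin{proof}
It is enough to consider $V$. Let $A:=XU_{\eps_1+\eps_3}\leq Z$. The group $L:=\langle U_{\pm(\eps_2-\eps_3)}\rangle\cong\SL_2(q)$ centralizes $Y$ and acts on $A\cong\Fq^2$ as on its natural module. Since $Y$ acts non-trivially on $V$, there is a common eigenvector of $AY$ in $V$ on which $Y$ acts non-trivially. The character of $A$ on this vector is the composition of a linear form with $\psi$, so it is trivial on a line of $A$. After applying an element of $L$ we may assume that this line is $X$. So $V$ contains a common eigenvector of $XY$ on which $X$ acts trivially and $Y$ does not.

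As $q$ is even, $G$ has a graph automorphism which interchanges long and short root subgroups and normalizes $U$, see \cite[\S12.3]{c}. It interchanges $X$ and $Y$. Applying the previous paragraph to the twist of $V$ by this automorphism, we find that $X$ acts non-trivially on the fixed space $V^Y$. Now $V^Y$ is a semisimple $\overline{Z}$-module, so $V_\nu\not=0$ for some $\nu\not=0$. The lemma follows by transitivity of $P'$ on $\overline{Z}^*\setminus\{0\}$.
\end{proof}

\begin{lemma}\label{lZ}
We have $D_{J_1}=0$.
\end{lemma}

\begin{proof}
The set $J_1$ is the orbit of $\theta$ under the Weyl group of $P'$. So $P'P$ is the union of the double cosets $Un_iP$ with $i\in J_1$. As in the proof of Lemma \ref{ltau}(i) it follows that
\[\sum_{i\in J_1}\tau_i(c)=e(\Theta),\qquad\mbox{where}\quad\Theta:=\sum_{g\in P'/(P'\cap P)}\omega_g(c).\]
As $g$ runs over the coset representatives and $u$ over $\Fq^\times$, the image $v$ of $gx(u)g^{-1}$ in $\overline{Z}$ runs exactly once over the non-zero vectors. Further the image of $gx(su)g^{-1}$ is $sv$. So $\Theta$ acts on $V_\nu\otimes W_\mu$ as the scalar
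\[\lambda(\nu,\mu):=\sum_sc_s\sum_{v\not=0}\psi\big((\nu+s\mu)(v)\big)=q^6\sum_{s:\,\nu+s\mu=0}c_s-\sum_sc_s.\]
The group $U$ permutes the spaces $V_\nu$ and the spaces $W_\mu$. Thus $e(\Theta)$ acts on $V_\nu\otimes W_\mu$ as the average of $\lambda$ over the $U\times U$-orbit of $(\nu,\mu)$.

Since $U$ is a $p$-group, it fixes some $0\not=\nu\in\overline{Z}^*$, and then also all multiples of $\nu$. If $r\in\Fq^\times$ and $\mu=-r^{-1}\nu$ then $e(\Theta)$ acts on $V_\nu\otimes W_\mu$ as $q^6c_r-\sum_sc_s$. If instead $\mu$ is not a multiple of $\nu$, then neither is any element of its $U$-orbit, and $e(\Theta)$ acts on $V_\nu\otimes W_\mu$ as $-\sum_sc_s$. All these spaces are non-zero by Lemma \ref{lweights}. So if $e(\Theta)$ is a scalar then $c_r=0$ for every $r$.
\end{proof}

\section{Groups of type $F_4$}\label{sF4}

\begin{theor}\label{tF4}
If $G=F_4(q)$ with $q$ even then $d(V,W)\geq q/2$.
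\end{theor}

\begin{proof}
We use the notation of Section \ref{sres}. Choose $a\in\Fq^\times$ with $a^2=h$ and let $t:=\eps_1^\vee(a)\in T$. If $\beta$ is a long root with first coordinate $\beta_1\in\{1,0,-1\}$ then $\langle\beta,\eps_1^\vee\rangle=2\beta_1$, so $\beta(t)=h^{\beta_1}$. Further $\beta_1=1$ if and only if $\beta\in J_1$.

We may therefore apply Lemma \ref{lsep} with
\[t_1=t_2=t,\qquad s_1=1,\qquad s_2=h^{-1},\qquad J=J_1.\]
Here $n\leq 2$ and
\[\pi=(y-1)(y-y^{-1})=y^{-1}(y-1)^2(y+1).\]
Since $q-1$ is odd and $\ell\not=2$, the polynomial $z+1$ does not divide $z^{q-1}-1$. So $\dim\Ann(\pi)\leq 2$ by Lemma \ref{lann}. By Lemma \ref{lZ} we have $\codim D_{J_1}=q-1$. Hence
\[d(V,W)\geq 1+(q-3)/2=(q-1)/2.\]
The theorem follows since $d(V,W)$ is an integer and $q$ is even.
\end{proof}

\section{Suzuki and Ree groups}\label{sSR}

We start with ${}^2F_4(q)$. In this case $T$ has odd order $(q-1)^2$ and $\cW$ is dihedral of order 16. The parabolic subgroup $P$ is maximal, so $\cW_P=\langle w\rangle$ for a reflection $w$. Let $r\in\cW$ be a rotation of order 8. Then $r^4$ is the longest element of the Weyl group of type $F_4$, so it inverts $T$. We take $I=\{0,\ldots,7\}$, with $n_i$ representing $r^i$. In particular $\theta_{i+4}=\theta_i^{-1}$ for $0\leq i\leq 3$.

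\begin{lemma}\label{ltorus}
Let $G={}^2F_4(q)$ and $1\leq j\leq 3$. Then there exists $t_j\in T$ with $\theta_j(t_j)=1$ and $\theta(t_j)=h$.
\end{lemma}

\begin{proof}
For a reflection $v\in\cW$ let $T_v^+$ and $T_v^-$ be the subgroups of elements of $T$ fixed and inverted by $v$ respectively. Since $|T|$ is odd, $T=T_v^+\times T_v^-$. Further $T_w^-=T_{r^4w}^+$ and $r^4w=r^2wr^{-2}$ is conjugate to $w$. So $|T_w^-|=|T_w^+|=q-1$.

Since $\theta$ is a homomorphism on $P$, its restriction to $T$ is $w$-invariant. It is thus trivial on the group $T_w^-$ of odd order. By Lemma \ref{lroot} we have $\theta(T)=\Fq^\times$, so the kernel of $\theta$ on $T$ equals $T_w^-$. Conjugating by $r^j$, the kernel of $\theta_j$ is $T_{r^{2j}w}^-$.

An element lying in both kernels is fixed by $r^{2j}$, hence by $r^4$, and is therefore trivial. So $\theta$ is injective on the kernel of $\theta_j$, which has order $q-1$. The lemma follows.
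\end{proof}

\begin{theor}\label{t2F4}
If $G={}^2F_4(q)$ with $q\geq 8$ then $d(V,W)\geq q/2-2$.
\end{theor}

\begin{proof}
Let $t_1,t_2,t_3$ be as in Lemma \ref{ltorus} and let $t_4:=t_1$. Put $s_1=s_2=s_3=1$ and $s_4=h^{-1}$. For $1\leq j\leq 3$ we have $\theta_j(t_j)=\theta_{j+4}(t_j)=s_j$, and further $\theta_4(t_4)=s_4$. So Lemma \ref{lsep} applies with $J=\{0\}$, $n=2$ and
\[\pi=(y-1)^3(y-y^{-1})=y^{-1}(y-1)^4(y+1).\]
As in the proof of Theorem \ref{tF4}, $z+1$ does not divide $z^{q-1}-1$, so $\dim\Ann(\pi)\leq 4$. By Lemmas \ref{lroot} and \ref{lX} we have $\codim D_{\{0\}}\geq q-2$. Thus $d(V,W)\geq 1+(q-6)/2$.
\end{proof}

\begin{theor}\label{trank1}
If $G={}^2B_2(q)$ or $G={}^2G_2(q)$ then $d(V,W)\geq q/2-1$.
\end{theor}

\begin{proof}
Here $I=\{0,1\}$ and the non-trivial element of $\cW$ inverts $T$, so $\theta_1=\theta^{-1}$. Choose $t_1\in T$ with $\theta(t_1)=h$ and let $s_1=h^{-1}$. Lemma \ref{lsep} applies with $J=\{0\}$, $n=2$ and $\pi=y^{-1}(y^2-1)$. By Lemmas \ref{lann} and \ref{lX} it gives $d(V,W)\geq 1+(q-4)/2$.
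\end{proof}

\section{Proof of Theorems \ref{mt} and \ref{gt}}\label{spf}

The bounds in Theorem \ref{mt} hold by Lemma \ref{lomega} and Theorems \ref{tF4} and \ref{t2F4}. Both bounds are at least 2, so $V\otimes W$ is reducible by Schur's lemma.

For Theorem \ref{gt} it is enough to show that
\begin{equation}\label{ebound}
d(V,W)\geq(q-13)/10.
\end{equation}

{\bf Case 1:} $G$ is a Suzuki or Ree group.

Then (\ref{ebound}) holds by Theorems \ref{t2F4} and \ref{trank1}.

{\bf Case 2:} $G$ is not a Suzuki or Ree group.

Let $t:=\theta^\vee(h)$, which lies in $T$ since the highest root is fixed by all diagram automorphisms. For $i\in I$ we have $\theta_i(t)=h^{k_i}$, where $k_i:=\langle n_i\theta,\theta^\vee\rangle$. Now $k_0=2$, while $k_i\in\{-2,-1,0,1\}$ for $i\not=0$, since in that case $n_i\theta$ is a long root different from $\theta$. So Lemma \ref{lsep} applies with $J=\{0\}$ and
\[t_1=t_2=t_3=t_4=t,\qquad(s_1,s_2,s_3,s_4)=(h^{-2},h^{-1},1,h).\]
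Each product over a subset of the $s_k$ is of the form $h^j$ with $-3\leq j\leq 1$, so $n\leq 5$. Further
\[\pi=y^{-2}(y^4-1)(y^3-1)(y^2-1)(y-1),\]
so $\dim\Ann(\pi)\leq 10$ by Lemma \ref{lann}. If $q\leq 23$ then (\ref{ebound}) holds because $d(V,W)\geq 1$. Otherwise Lemmas \ref{lsep} and \ref{lX} give
\[d(V,W)\geq 1+\frac{(q-3)/2-10}{5}=\frac{q-13}{10}.\]

\section{Groups with a normal subgroup of Lie type}\label{snorm}

The endomorphisms $\Omega(c)$ are fixed by most automorphisms of $G$. So the bound (\ref{ebound}) also applies to larger groups, for example to central extensions of almost simple groups.

\begin{cor}
Let $G$ be as in Theorem \ref{gt} and let $H$ be a finite group with a normal subgroup $N$ which is a quotient of $G$. Let $V$ and $W$ be $FH$-modules on which $N$ acts non-trivially. If $V\otimes W$ is irreducible then $q\leq 128$.
\end{cor}

\begin{proof}
Assume that $q=p^f>128$. Then $G$ is the universal covering group of $N$, so automorphisms of $N$ lift to $G$. We view $V$ and $W$ as $FG$-modules.

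Consider the automorphisms of $G$ which, up to an inner automorphism, normalize $P$ and $X$ and act $\Fq$-linearly on $X$. By the description of the automorphisms of $G$ in \cite[Theorem 2.5.1]{gls}, they form a subgroup of index at most $2f$ in the automorphism group. Let $H_1$ be the subgroup of elements of $H$ which induce such an automorphism. Conjugation by an element of $H_1$ permutes the operators $\omega_g(c)$, for $gP\in G/P$, so it fixes $\Omega(c)$. Hence
\[d(V,W)\leq\dim\End_{H_1}(V\otimes W).\]
Since $V\otimes W$ is irreducible for $H$, Frobenius reciprocity and a comparison of dimensions give
\[\dim\End_{H_1}(V\otimes W)\leq|H:H_1|\leq 2f.\]
So $(q-13)/10\leq 2f$ by (\ref{ebound}). This is false for $q\geq 163$, as $f\leq\log_2q$. It is also false for $128<q<163$, since every prime power in this range is a prime.
\end{proof}

\end{document}
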